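\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bP}{\boldsymbol{\Psi}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\db}{\bar\partial}
\begin{document}
\begin{titlepage}
\begin{center}
{\Large \bf Exact $N$-Body Solution of Chern-Simons Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5in
\begin{abstract}
We solve the problem of $N$ superparticles coupled to $(2+1)$ Poincar\'e
supergravity in the instantaneous gauge, for any $N$ and without expanding in
masses or velocities. Every regular $N$-body solution of gravity with moving
particles has a unique supersymmetric extension in this gauge, for any values
of the fermionic constants of motion. The extension is obtained by quadratures
and exists as long as the bosonic solution stays regular.

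The gravitino is given by a Cauchy integral, and the fermionic trajectories by
a finite sum of products of its periods. The supersymmetric matching conditions
hold exactly. In particular the induced spin found in the known two-body
solution, which was interpreted as a spontaneous violation of supersymmetry,
disappears when the branch points are placed at the superspace positions of the
particles.

We also find an exact first integral, and a definite quadratic form which shows
that the relative fermionic coordinates are free initial data. For two bodies
the trajectory, including the back-reaction of the gravitino, is an elementary
function of time.
\end{abstract}
\end{titlepage}

\section{Introduction}

Gravity in $2+1$ dimensions has no local degrees of freedom, and for this
reason its $N$-body problem can be treated non-perturbatively \cite{djh}. In
the instantaneous gauge of Bellini, Ciafaloni and Valtancoli \cite{bcv} and of
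Welling \cite{well}, the mapping from physical to Minkowskian coordinates
solves a Riemann-Hilbert problem. The solution is hypergeometric for two bodies
and is governed by the Garnier system for more. The reduced dynamics was later
shown to be Hamiltonian \cite{ms,cms}, and the three-body Hamiltonian was
computed at small velocities \cite{cm}.

Much less is known in supergravity. The invariants of a two-body system were
obtained from Wilson loops in ref.~\cite{km}, for the extended theory. The
fields and the motion were studied by Valtancoli \cite{val}, who introduced a
polydromic mapping between superspaces and solved it for two bodies. He also
found that the fermionic position of a particle is fixed by the cancellation of
a divergence of the mapping. To our knowledge this is still the most complete
result, and it leaves three questions open. For $N\ge3$ only the static case
was solved. The two-body solution contains two undetermined odd parameters, and
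its bosonic trajectory was extracted only at large times. Finally, the mapping
contains logarithms, so that the spinless supersymmetric matching conditions
are violated by an induced spin, which was regarded as unavoidable.

In this paper we settle these questions, keeping the form of the mapping of
ref.~\cite{val}. Our input is the spinor $s(z)$ which describes a regular
$N$-body configuration of gravity. We first show that the monodromy problem of
the gravitino is always solvable, and we give its solution in
eq.~(\ref{cauchy}). No new accessory parameter has to be found. We then impose
the conical behaviour at the superspace position $(\xi_i,\theta_i)$ of each
particle, instead of at $(\xi_i,0)$. The problem becomes non-linear, but it has
exactly one solution, eqs.~(\ref{Ssol}) and (\ref{tree}), and this solution has
no induced spin. We prove that the remaining geodesic equations determine the
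bosonic trajectories uniquely, to all orders in the odd constants, and that the
differences $\theta_i-\theta_1$ can be given arbitrary initial values. For
$N=2$ the motion is given at all times by eq.~(\ref{two}).

Several tools are borrowed. Solving an inhomogeneous Riemann-Hilbert problem by
a Cauchy integral is classical \cite{musk}. The constraint (\ref{embed}) is a
holomorphic version of the superembedding condition of ref.~\cite{stv}, and the
local coordinates (\ref{local}) are the usual ones at a puncture of a super
Riemann surface \cite{srs}. The identity (\ref{bilinear}) is a Riemann bilinear
relation, of the kind familiar in Hodge theory \cite{zuck}, and our proof of its
sign is modelled on Witten's positive energy argument \cite{pos}.

The paper is organized as follows. In Section 2 we state the mapping problem
and solve for the gravitino. In Section 3 we construct the full supermapping,
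determine the motion, and specialize to two bodies. Section 4 contains the
conclusions. The facts about pure gravity that we need are proved in the
Appendix.

\section{Supergravity equations}

We use the conventions of ref.~\cite{val}, with $8\pi G=1$, in a more compact
notation. All quantities take values in a finite Grassmann algebra, and complex
conjugation reverses the order of the factors. Vectors are written
$v=(v^T,v^Z,v^{\bar Z})$, with $v\cdot v=(v^T)^2-v^Zv^{\bar Z}$ and conjugate
$v^c=(\overline{v^T},\overline{v^{\bar Z}},\overline{v^Z})$. Spinors are
written $u=(u^1,u^2)$, with conjugate $u^c=(\overline{u^2},\overline{u^1})$.
From two spinors we form a scalar and a vector,
\begin{equation}
W(u,v)=u^1v^2-u^2v^1,\qquad
\Gamma(u,v)=\Big(\tfrac i2(u^1v^2+u^2v^1),\ u^1v^1,\ -u^2v^2\Big).
\end{equation}
A matrix $L\in SU(1,1)$ preserves $W$ and commutes with conjugation. We denote
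its action on vectors by the same letter, so that
$\Gamma(Lu,Lv)=L\Gamma(u,v)$. Directly from the definitions,
\begin{align}
u,v\ \hbox{odd}:\quad&\Gamma(u,v)=-\Gamma(v,u),&
\Gamma(u,v)^c&=\Gamma(u^c,v^c),\label{odd}\\
u,v\ \hbox{even}:\quad&W(u^c,v^c)=-\overline{W(u,v)},&
\Gamma(u,v)^c&=-\Gamma(u^c,v^c).\label{even}
\end{align}

The Chern-Simons equations of simple supergravity \cite{cs} state that the
super-Poincar\'e connection is flat outside the sources. In a gauge with
vanishing spin connection they are solved by
\begin{equation}
e_\alpha=\partial_\alpha X+\Gamma(\Theta,\partial_\alpha\Theta),\qquad
\psi_\alpha=\partial_\alpha\Theta ,\label{fields}
\end{equation}
for any real vector $X=(T,Z,\bar Z)$ and any odd Majorana spinor
$\Theta=\Theta^c$ \cite{val}. The sources enter only through the monodromies of
$(X,\Theta)$.

\subsection{The mapping problem in superspace}

In flat superspace particle $i$ moves on the line $Z-V_iT=B_i$, with a constant
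Majorana spinor $\Theta_i$. Its Lorentz monodromy is
\begin{equation}
L_i=\begin{pmatrix}\bar a_i&i\bar b_i\\-ib_i&a_i\end{pmatrix},\qquad
a_i=\cos\frac{m_i}2+i\gamma_i\sin\frac{m_i}2,\quad
b_i=-i\gamma_i\bar V_i\sin\frac{m_i}2,
\end{equation}
where $\gamma_i=(1-|V_i|^2)^{-1/2}$. We put $\mu_i=m_i/2\pi$ and choose
eigenvectors $L_ie_i^\pm=e^{\pm i\pi\mu_i}e_i^\pm$ with $W(e_i^-,e_i^+)=1$.
When the physical coordinate $z$ turns around the site $\xi_i$, the matching
conditions of a spinless superparticle are \cite{val}
\begin{equation}
\begin{split}
\Theta-\Theta_i&\to L_i(\Theta-\Theta_i),\\
X-X_i-\Gamma(\Theta,\Theta_i)&\to L_i\big(X-X_i-\Gamma(\Theta,\Theta_i)\big).
\end{split}\label{match}
\end{equation}
Here $X_i$ is any point of the world-line, whose direction is fixed by $L_i$.

We cut the plane from each $\xi_i$ to a common point $z_0$, and from $z_0$ to
infinity. Let $C_i$ be the counterclockwise loop which starts at $z_0$,
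surrounds the $i$-th cut and returns to $z_0$. The particles are labelled so
that $C_1,\dots,C_N$, taken in succession, make up a large circle. We work in
the centre of mass frame,
\begin{equation}
L_\infty=L_N\cdots L_1={\rm diag}(e^{-i\pi\mu},e^{i\pi\mu}),\qquad
\mu={\cal M}/2\pi,
\end{equation}
with $N\ge2$, $\mu_i>0$ and $\sum_i\mu_i\le\mu<1$. Since $1$ is not an
eigenvalue of $L_\infty$, the composite monodromy of $\Theta$ has a unique
fixed point, which we move to zero by a rigid supersymmetry. This means that
\begin{equation}
\Omega_N=0,\qquad\hbox{where}\quad\Omega_0=0,\quad
\Omega_j=\Theta_j+L_j(\Omega_{j-1}-\Theta_j).\label{Omega}
\end{equation}
There remain $2N-2$ real odd constants of motion.

The mapping from the physical superspace $(t,z,\bar z,\theta,\bar\theta)$ is
built from superfields analytic in $z$:
\begin{gather}
\Theta=\bP+\bP^c,\qquad X=X_0(t)+\bA+\bA^c,\label{map}\\
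\bP=\Psi+\theta S,\qquad\bA=A+2\theta\,\Gamma(\Psi,S),\qquad
A'=\Gamma(S,S)-2\Gamma(\Psi,\Psi').\label{comp}
\end{gather}
Here $\Psi$ is odd, $S$ is even, and $A$ vanishes at a reference point. With
$\Psi=(\psi,\chi)$ this is the supermapping of ref.~\cite{val}, for the values
$k_0=1$, $h_0=0$ adopted there. In that paper $S$ is identified with the
solution of pure gravity, while here it is an unknown. In terms of
$D=\partial_\theta+2\theta\partial_z$, the last two relations in (\ref{comp})
are the components of a single equation,
\begin{equation}
D\bA=2\Gamma(\bP,D\bP).\label{embed}
\end{equation}

We look for $\bP$, and for the fermionic positions $\theta_i$, such that:
\begin{itemize}
\item[(a)] $\bP-\frac12\Theta_i\to L_i(\bP-\frac12\Theta_i)$ around $\xi_i$;
\item[(b)] for $\theta=\theta_i$ and $z\to\xi_i$, $\bP$ is bounded and
$D\bP=O(|z-\xi_i|^{-\mu_i/2})$;
\item[(c)] $\bP$ is bounded at infinity, and there the coefficient of
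$z^{-\mu/2}$ in $\bP^1$ is $\theta$.
\end{itemize}
Condition (a) and the first half of (b) are those of ref.~\cite{val}. The
second half of (b) is the conical behaviour of gravity, imposed where the
superparticle is. The normalization in (c) fixes the rigid rotations,
dilatations and supersymmetries of the $(z,\theta)$ plane.

It is convenient to give names to the allowed local behaviours. With
$\zeta=z-\xi_i$, and with $\alpha,\beta$ analytic at the origin, we define the
classes
\begin{equation}
\begin{split}
\cE_i:\quad&\zeta^{-\mu_i/2}\alpha(\zeta)\,e_i^-+\zeta^{\mu_i/2}\beta(\zeta)\,e_i^+,\\
\cE_\infty:\quad&\big(z^{-\mu/2}\alpha(1/z),\ z^{\mu/2-1}\beta(1/z)\big).
\end{split}\label{classes}
\end{equation}
A function is called covariant if it is multiplied by $L_i$ around $\xi_i$.
Since $0<\mu_i<1$, a covariant analytic spinor is $O(|\zeta|^{-\mu_i/2})$ if
and only if it is in $\cE_i$. It is bounded if and only if in addition
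$\alpha(0)=0$, and then it vanishes at $\xi_i$. It is bounded at infinity if
and only if it is in $\cE_\infty$.

\subsection{Solution for the gravitino cuts}

In pure gravity $\partial_zX=\Gamma(s,s)$, where
\begin{equation}
s=\sqrt{iq/f'}\ (1,-if),\qquad q=W(s,s').\label{sdef}
\end{equation}
Here $f$ is the mapping function and $iq$ is the meromorphic function called
$N(z)$ in refs.~\cite{bcv,val}. The spatial metric is $e^{2\sigma}|dz|^2$, with
\begin{equation}
e^\sigma=W(s,s^c)=|s^1|^2-|s^2|^2 .
\end{equation}
By a \emph{regular configuration} we mean a covariant analytic spinor $s$ with
$e^\sigma>0$, which is in $\cE_i$ with $\alpha(0)\ne0$ and in $\cE_\infty$ with
$\alpha(0)=1$. The static case $s=(\prod_i(z-\xi_i)^{-\mu_i/2},0)$ is included,
and no assumption is made on the apparent singularities, which are the zeros of
$q$.

The covariant analytic spinors with the behaviour (\ref{classes}) are the local
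sections of a rank two bundle $E$ on the Riemann sphere. The Appendix shows
that regular configurations exist for all $N$, and that for each of them
\begin{equation}
E\simeq\cO\oplus\cO(-1),\qquad H^0(E)={\mathbb C}\,s,\qquad H^1(E)=0.\label{split}
\end{equation}
It also constructs, as a rational combination of $s$ and $s'$ when $q\not\equiv0$,
a second covariant spinor $r$, belonging to every $\cE_i$, such that
\begin{equation}
W(s,r)=1,\qquad
Y\equiv(s,r)={\rm diag}(z^{-\mu/2},z^{\mu/2})\big(1+O(1/z)\big).\label{Y}
\end{equation}
If $F$ is covariant, $Y^{-1}F$ is single valued. It is analytic at $\xi_i$
exactly when $F\in\cE_i$, and it equals $(\alpha(0),0)+O(1/z)$ exactly when
$F\in\cE_\infty$.

There is a unique number $\kappa_i$ for which
\begin{equation}
k_i=r+\kappa_is
\end{equation}
vanishes at $\xi_i$. Note that $W(s,k_i)=1$ and
$W(k_i,k_j)=\kappa_i-\kappa_j$. Differentiating (\ref{classes}) we find, modulo
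$\zeta\cE_i$,
\begin{equation}
\zeta s'=-\tfrac12\mu_is+p_ik_i,\qquad\zeta k_i'=\tfrac12\mu_ik_i,\label{res}
\end{equation}
for some constant $p_i$. The rational function $Y^{-1}s'$ vanishes at infinity,
and its second component is $O(z^{-2})$. Hence
\begin{equation}
s'=\sum_i\frac{-\frac12\mu_is+p_ik_i}{z-\xi_i},\qquad
q=\sum_i\frac{p_i}{z-\xi_i},\qquad\sum_ip_i=0.\label{sprime}
\end{equation}

We can now solve for the gravitino. \emph{There is exactly one analytic spinor
$\Psi$ with the monodromies (a) such that}
\begin{equation}
\Psi_i\equiv\Psi-\tfrac12\Theta_i\in\cE_i\quad(i=1,\dots,N),\qquad
Y^{-1}\Psi=O(1/z).\label{lin}
\end{equation}
Indeed the problem has local solutions everywhere: the constant
$\frac12\Theta_i$ near $\xi_i$, zero near infinity because of (\ref{Omega}),
and any analytic germ near a regular point. Their differences on overlaps form
a cocycle with values in $E$. Since $H^1(E)=0$, the local solutions can be
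corrected so as to agree, and the condition at infinity is then met by
subtracting a multiple of $s$. The difference of two solutions, multiplied by
$Y^{-1}$, is entire and vanishes at infinity, so it is zero.

To compute $\Psi$ we apply Cauchy's formula to $Y^{-1}\Psi$ in the region
outside the loops $C_j$, where it is single valued. On $C_j$ we write
$\Psi=\Psi_j+\frac12\Theta_j$. The term $Y^{-1}\Psi_j$ is analytic inside the
loop and drops out. We are left with
\begin{equation}
\Psi(z)=\frac1{4\pi i}\sum_{j=1}^N\oint_{C_j}
\frac{s(z)\,W(\Theta_j,r(x))-r(z)\,W(\Theta_j,s(x))}{z-x}\,dx,\label{cauchy}
\end{equation}
where the loops are drawn tightly enough to leave $z$ outside.

Near a particle we expand
\begin{equation}
\Psi_i=-\lambda_is+h_ik_i\quad{\rm mod}\ \zeta\cE_i,\qquad
\eta_i\equiv\tfrac12\mu_ih_i-p_i\lambda_i.\label{lambda}
\end{equation}
The functions $W(\Psi,k_i)/(z-\xi_i)$ and $W(\Psi,s)/(z-\xi_i)$ are
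$O(z^{-2})$, so that their integrals over $\sum_jC_j$ vanish. Splitting $\Psi$
as before, we pick up the residues $-\lambda_i$ and $-h_i$ and obtain
\begin{equation}
\lambda_i=\frac1{4\pi i}\sum_j\oint_{C_j}\frac{W(\Theta_j,k_i)}{x-\xi_i}\,dx,\qquad
h_i=\frac1{4\pi i}\sum_j\oint_{C_j}\frac{W(\Theta_j,s)}{x-\xi_i}\,dx.\label{periods}
\end{equation}
Finally $Y^{-1}\Psi'$ is rational and $O(z^{-2})$, and its poles follow from
(\ref{res}). The gravitino is therefore
\begin{equation}
\Psi'=\sum_i\frac{\frac12\mu_i\lambda_is+\eta_ik_i}{z-\xi_i},\qquad
\sum_i\eta_i=0.\label{grav}
\end{equation}
It is a rational combination of $s$ and $r$, whose exponents at infinity differ
by $1-\mu$ and $1+\mu$ respectively. This is the structure conjectured in
ref.~\cite{val}.

At fixed monodromies, $Y$ depends analytically on the $\xi_i$ (see the
Appendix), and so does $\Psi$ by (\ref{cauchy}). All formulas thus extend, by a
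finite Taylor expansion, to positions $\xi_i$ with a nilpotent part. In that
case the local conditions refer to the expansions in powers of $z-\xi_i$.

\section{$N$-superbody problem}

The natural coordinates around a superparticle are
\begin{equation}
w_i=z-\xi_i-2\theta\theta_i,\qquad\vartheta_i=\theta-\theta_i,\label{local}
\end{equation}
in which $D=\partial_{\vartheta_i}+2\vartheta_i\partial_{w_i}$ keeps its form.
Their role is already visible near one static particle, with $\xi_1=0$ and
$\Theta_1=0$. For an odd constant $\beta$, take
$\bP=(\vartheta_1w_1^{-\mu_1/2},\,\beta w_1^{\mu_1/2})$. In components,
\begin{equation}
\Psi=(-\theta_1z^{-\mu_1/2},\ \beta z^{\mu_1/2}),\qquad
S=(z^{-\mu_1/2},\ -\mu_1\theta_1\beta\,z^{\mu_1/2-1}).
\end{equation}
This $\Psi$ is the one-body gravitino of ref.~\cite{val}. It contributes
$i\mu_1\theta_1\beta/z$ to the time component of $A'$, which is the origin of
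the logarithm found there. But $S$ now has a second component, and
$\Gamma(S,S)$ contributes $-i\mu_1\theta_1\beta/z$. The logarithm cancels. We
will show that the same happens in the interacting problem.

\subsection{Non-perturbative supermapping}

Near $\xi_i$ we can write identically
\begin{equation}
\bP-\tfrac12\Theta_i=\hat\Psi(w_i)+\vartheta_i\hat S(w_i),\qquad
\hat\Psi=\Psi_i+\theta_iS,\quad\hat S=S+2\theta_i\Psi',\label{hat}
\end{equation}
where the last two expressions are regarded as functions of $\zeta$. They are
the values of $\bP-\frac12\Theta_i$ and $D\bP$ at $\theta=\theta_i$. Condition
(b) says that both are in $\cE_i$ and that $\hat\Psi$ vanishes at the particle.

Suppose that (a), (b) and (c) hold. Then $\Psi_i=\hat\Psi-\theta_i\hat S$ is in
$\cE_i$, so that $\Psi$ satisfies (\ref{lin}) and is given by (\ref{cauchy}).
The conditions $S+2\theta_j\Psi'\in\cE_j$ prescribe the poles of $Y^{-1}S$, and
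(c) prescribes its value at infinity. Using (\ref{grav}) we get
\begin{equation}
S=s-\sum_j\frac{\theta_j(\mu_j\lambda_js+2\eta_jk_j)}{z-\xi_j}.\label{Spre}
\end{equation}
Conversely, with these $\Psi$ and $S$, conditions (a) and (c) hold and
$\hat\Psi,\hat S\in\cE_i$, whatever the $\theta_j$ are. It remains to impose
that $\hat\Psi$ vanishes at $\xi_i$, that is $W(\hat\Psi,k_i)=0$ there. The
term $j=i$ drops out of $\theta_iS$, and the condition reads
\begin{equation}
\lambda_i=\theta_i\Big[1+\sum_{j\ne i}\Big(2K_{ij}\theta_j\eta_j
-\frac{\mu_j\theta_j\lambda_j}{\xi_i-\xi_j}\Big)\Big],\qquad
K_{ij}=\frac{\kappa_i-\kappa_j}{\xi_i-\xi_j}.\label{pre}
\end{equation}
Multiplying by $\theta_i$ we learn that $\theta_i\lambda_i=0$ for every $i$.
The system therefore reduces to
\begin{equation}
\theta_i\Big(1+2\sum_{j\ne i}K_{ij}\theta_j\eta_j\Big)=\lambda_i.\label{geo}
\end{equation}
This again implies $\theta_i\lambda_i=0$, so that it is equivalent to
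(\ref{pre}). The superfield becomes
\begin{equation}
\bP=\Psi+\theta\Big(s-2\sum_j\frac{\theta_j\eta_j\,k_j}{z-\xi_j}\Big).\label{Ssol}
\end{equation}

Eq.~(\ref{geo}) is the integrated fermionic geodesic equation, and it can be
solved in closed form. The $\theta_j\eta_j$ commute and have zero square, so
that the geometric series gives
\begin{equation}
\theta_i=\lambda_i\sum_{U\not\ni i}|U|!\prod_{j\in U}(-2K_{ij}\theta_j\eta_j),
\end{equation}
where $U$ runs over sets of particles. We substitute this relation into itself
repeatedly. Each substitution brings a factor $\lambda_j$, and no label can
occur twice. After $N$ steps the $\theta$'s have disappeared from the right
hand side, so that there is one and only one solution:
\begin{equation}
\theta_i=\lambda_i\sum_{\cal T}\ \prod_{v\in{\cal T}}d_v!
\prod_{(v\to j)\in{\cal T}}(-2K_{vj}\lambda_j\eta_j).\label{tree}
\end{equation}
The sum is over trees rooted at $i$ whose vertices are distinct particles,
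including the tree with no edges. The last product is over the edges, directed
away from the root, and $d_v$ is the number of edges leaving $v$. Since there
are only $2N-2$ odd constants, trees with more than $N-2$ edges do not
contribute. Thus $\theta_i=\lambda_i$ for two bodies, and
$\theta_i=\lambda_i(1-2\sum_{j\ne i}K_{ij}\lambda_j\eta_j)$ for three.

We now verify the matching conditions. The one for $\Theta$ is (a) plus its
conjugate. For $X$ we introduce $\bA_i=\bA-\Gamma(\bP,\Theta_i)$, which by
(\ref{embed}) obeys
\begin{equation}
D\bA_i=2\Gamma(\bP-\tfrac12\Theta_i,D\bP).
\end{equation}
In the coordinates (\ref{local}) this gives
\begin{equation}
\bA_i=\hat A(w_i)+2\vartheta_i\Gamma(\hat\Psi,\hat S),\qquad
\hat A'=\Gamma(\hat S,\hat S)-2\Gamma(\hat\Psi,\hat\Psi').
\end{equation}
By (b), $\hat\Psi=w^{1-\mu_i/2}\alpha(w)e_i^-+w^{\mu_i/2}\beta(w)e_i^+$ with
$\alpha,\beta$ odd and analytic, and $\hat S\in\cE_i$. Using $\beta^2=0$ we find
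\begin{equation}
\hat A'=w^{-\mu_i}c_-(w)\,\Gamma(e_i^-,e_i^-)+c_0(w)\,\Gamma(e_i^-,e_i^+)
+w^{\mu_i}c_+(w)\,\Gamma(e_i^+,e_i^+),
\end{equation}
with $c_\pm$ and $c_0$ analytic. There is no $1/w$ term. Integrating term by
term, $\bA_i$ is a constant $A_i$ plus a function which is covariant around
$\xi_i$ and vanishes for $\vartheta_i=0$, $w_i\to0$. By (\ref{odd}),
\begin{equation}
X-\Gamma(\Theta,\Theta_i)=X_0+\bA_i+\bA_i^c .
\end{equation}
Hence the second condition in (\ref{match}) holds, with
\begin{equation}
X_i=X_0+A_i+A_i^c,\qquad A_i=\lim_{z\to\xi_i}\bA(z,\theta_i).\label{Xi}
\end{equation}
The limit is a convergent quadrature and needs no regularization.

We have proved the following. \emph{For every regular configuration of $N$
bodies and all $\Theta_i$ obeying (\ref{Omega}), the problem (a), (b), (c) has
exactly one solution, given by eqs.~(\ref{cauchy}), (\ref{Ssol}) and
(\ref{tree}). The mapping (\ref{map}) takes the finite value $(X_i,\Theta_i)$
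at each superparticle, and satisfies the matching conditions (\ref{match}) with
no spin term.}

If one sets $S=s$, as in ref.~\cite{val}, eqs.~(\ref{lambda}) and (\ref{grav})
produce instead a term
$4\lambda_i\eta_i\,\Gamma(e_i^-,e_i^+)\log(z-\xi_i)$ in $A$. This is a
translation monodromy along the world-line, that is a spin. It is thus a
consequence of the choice $S=s$, and is not forced by the conical singularity.
The nilpotent poles in (\ref{Ssol}) which remove it are analogous to the extra
poles used in ref.~\cite{spin} to describe spinning particles.

\subsection{Motion of the superparticles}

We first derive an exact integral of the motion. At infinity
$s^2\simeq b\,z^{\mu/2-1}$ for some $b$, so that $q\simeq-(1-\mu)b/z^2$.
Comparison with (\ref{sprime}) gives $b=-\sum_ip_i\xi_i/(1-\mu)$. By
(\ref{Ssol}), the corresponding coefficient in $S$ is
$b-2\sum_i\theta_i\eta_i$. The time component of $\Gamma(\Psi,\Psi')$ is
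$O(z^{-3})$. It follows that
\begin{equation}
T=\tau\log z+\bar\tau\log\bar z+\dots,\qquad
i\tau=\frac{\sum_ip_i\xi_i}{1-\mu}+2\sum_i\theta_i\eta_i,\label{tau}
\end{equation}
where the omitted terms are bounded and single valued. Around a large circle
$T$ changes by $-4\pi\,{\rm Im}\,\tau$. This change is also obtained by
composing the transformations (\ref{match}). Hence $J={\rm Im}\,\tau$, which
measures the total angular momentum, depends only on the constants
$L_i,B_i,\Theta_i$. We choose $t={\rm Re}\,\tau$ as the time coordinate, a
choice justified below. Then
\begin{equation}
\frac{\sum_ip_i\xi_i}{1-\mu}+2\sum_i\theta_i\eta_i=it-J,\label{first}
\end{equation}
which is the supersymmetric form of the dilatation law of refs.~\cite{ms,cms}.

We use the translations of $z$ to set $\xi_1=0$. The unknowns
$y=(\xi_2,\dots,\xi_N,X_0)$ have $2N+1$ real components, and they must satisfy
the $2N+1$ real equations
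\begin{equation}
Z_i(y)-V_iT_i(y)=B_i\quad(i=1,\dots,N),\qquad{\rm Re}\,\tau(y)=t,\label{eom}
\end{equation}
with $X_i$ given by (\ref{Xi}). These are the integrated bosonic geodesic
equations, and they make the monodromies (\ref{match}) independent of time.

Assume that the particles are not all at rest. We prove in the Appendix that,
for $\Theta_j=0$, the Jacobian matrix ${\cal J}$ of the system (\ref{eom}) is
invertible at \emph{every} regular configuration. Each of them, with any $X_0$,
thus lies on a unique trajectory $y^{(0)}(t)$ of pure gravity. Write the full
system as $F(y)=0$, and define
\begin{equation}
y^{(n+1)}=y^{(n)}-{\cal J}(y^{(0)})^{-1}F(y^{(n)}).\label{iter}
\end{equation}
The function $F$ is real analytic in $y$ and is an even polynomial in the
$\Theta_j$. The error $F(y^{(0)})$ has degree at least two in the $\Theta_j$,
and by Taylor's formula each step raises this degree by two. All monomials of
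degree $2N$ vanish, so that $y^{(N-1)}$ is an exact solution. If two solutions
reduce to $y^{(0)}$, the term of lowest Grassmann degree in their difference is
annihilated by ${\cal J}$, so they coincide. Nilpotent parts of the $B_i$ are
included by Taylor expansion.

The Appendix also shows that the lapse of $y^{(0)}(t)$ is positive, so that the
dreibein (\ref{fields}) is invertible away from the particles. The odd block of
the Jacobian of (\ref{map}) has determinant $e^\sigma>0$, up to nilpotent
terms. The supermapping is therefore a local change of coordinates.

\emph{In conclusion, on any time interval on which a non-static $N$-body
solution of gravity is regular, it has a unique extension to a solution of
supergravity of the form (\ref{map}), obeying (a), (b), (c), with the given
constants $L_i,B_i,\Theta_i$.} Its trajectories are given by (\ref{iter}) and
(\ref{tree}).

\subsection{Fermionic initial data}

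We next ask whether the positions $\theta_i$ determine the constants
$\Theta_j$. The question concerns the linear map (\ref{periods}), which we may
study with \emph{commuting} Majorana spinors $\Theta_j$ obeying (\ref{Omega}).
For these we claim that
\begin{equation}
Q\equiv\sum_i(2\lambda_i\eta_i+p_i\lambda_i^2)
=\frac1{8\pi i}\sum_jW(\Theta_j,\Omega_j-\Omega_{j-1})\le0,\label{bilinear}
\end{equation}
with equality only if all $\Theta_j$ vanish.

To prove the identity we integrate $W(\Psi,\Psi')=O(z^{-3})$ over $\sum_jC_j$.
By (\ref{lambda}) and (\ref{grav}), the residue of $W(\Psi_j,\Psi')$ at $\xi_j$
is $-2\lambda_j\eta_j-p_j\lambda_j^2$. Therefore
\begin{equation}
2\pi i\,Q=\frac12\sum_jW\Big(\Theta_j,\oint_{C_j}\Psi'dz\Big).
\end{equation}
If $u$ is the value of $\Psi$ at the start of $C_1$, its value at the end of
$C_j$ is $\frac12\Omega_j+L_j\cdots L_1u$. The terms containing $u$ add up to a
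multiple of
\begin{equation}
\sum_jW\big((1-L_j)\Theta_j,\,L_j\cdots L_1u\big)=W(\Omega_N,L_\infty u)=0,
\end{equation}
and the others give the identity in (\ref{bilinear}).

To find the sign, note that $\Psi-\Psi^c$ is covariant, and define
\begin{equation}
g=e^{-\sigma}W(s^c,\Psi-\Psi^c),\qquad\Xi=\Psi+g\,s .
\end{equation}
The function $g$ is single valued, and it is $O(|z|^{\mu-1})$ at infinity. Near
$\xi_i$ we have $\Psi-\Psi^c=-\lambda_is+\bar\lambda_is^c+o(1)$, so that
$g\to\lambda_i$. By construction $W(s^c,\Xi-\Xi^c)=0$, and by (\ref{even}) also
$W(s,\Xi-\Xi^c)=0$. Hence $\Xi$ is a Majorana spinor. From
$\db\Xi=(\db g)\,s$ we then deduce $\partial\Xi=\overline{\db g}\;s^c$.
Contracting with $s$,
\begin{equation}
\eta(z)+q\,g=e^\sigma\,\overline{\db g},\qquad
\eta(z)\equiv W(s,\Psi')=\sum_i\frac{\eta_i}{z-\xi_i}.
\end{equation}
Away from the particles this implies
$\db(2\eta g+qg^2)=2e^\sigma|\db g|^2$. We apply Stokes' theorem to the plane
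with small discs around the particles removed. There is no contribution from
infinity, since $\eta$ and $q$ are $O(z^{-2})$. As the discs shrink we obtain
\begin{equation}
Q=-\frac2\pi\int e^\sigma|\db g|^2\,d^2z .
\end{equation}
If $Q=0$, then $\Xi$ is constant. Since it has the same monodromies as $\Psi$,
it equals $\frac12\Theta_j$ for every $j$, and it vanishes because of the
monodromy at infinity. This proves the claim.

Now suppose that all the $\lambda_i$ are equal. Then $Q=0$, because
$\sum_i\eta_i=\sum_ip_i=0$, and so all $\Theta_j$ vanish. The real linear map
from the $\Theta_j$ to the differences $\lambda_i-\lambda_1$ is thus injective.
It is bijective because both spaces have real dimension $2N-2$. Returning to
odd constants, the higher terms in (\ref{tree}) are nilpotent and do not affect
invertibility. \emph{At any regular configuration, the $N-1$ complex differences
$\theta_i-\theta_1$ can be prescribed freely, and they determine all the
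fermionic constants of motion.}

\subsection{Two-superbody trajectory}

For $N=2$ the fermionic integrals can be eliminated from the bosonic motion.
Put $\xi=\xi_2$, with $\xi_1=0$. By uniqueness,
$s(z;\xi)=\xi^{-\mu/2}s(z/\xi;1)$ and $\Psi(z;\xi)=\Psi(z/\xi;1)$. Hence
$\theta_i=\lambda_i\propto\xi^{\mu/2}$, as in ref.~\cite{val}, and
$p_2=-p_1=C\xi^{-\mu}$, where $C$ is a constant of the bosonic solution. We
introduce the supersymmetric distance $w=\xi-2\theta_2\theta_1$ and the
combinations
\begin{equation}
\lambda=\lambda_2-\lambda_1,\qquad\tilde\eta=2\eta_2+p_2(\lambda_1+\lambda_2).
\end{equation}
Since $2\theta_2\theta_1=\lambda(\lambda_1+\lambda_2)$, the first integral
(\ref{first}) becomes
\begin{equation}
\frac C{1-\mu}\,w^{1-\mu}=it-J-\lambda\tilde\eta .\label{twopre}
\end{equation}

For commuting constants the product $\lambda\tilde\eta$ is just $Q$, which we
can compute from (\ref{bilinear}). Eq.~(\ref{Omega}) gives
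$\Omega_1=(1-L_1)\Theta_1=(1-L_2^{-1})\Theta_2$, so that
\begin{equation}
\begin{gathered}
Q=-\frac1{8\pi i}W(\Theta_2-\Theta_1,\Omega_1),\qquad
\Theta_2-\Theta_1=M\Omega_1,\\
M=(1-L_2^{-1})^{-1}-(1-L_1)^{-1}.
\end{gathered}
\end{equation}
The matrix $M$ commutes with conjugation and is traceless. Its determinant is
\begin{equation}
\frac{\det(1-L_2L_1)}{\det(1-L_1)\det(1-L_2)}=\frac1{\nu^2},\qquad
\nu=\frac{2\sin\frac{m_1}4\sin\frac{m_2}4}{\sin\frac{\cal M}4}.
\end{equation}
In a suitable Lorentz frame, therefore, $M=\pm i\nu^{-1}{\rm diag}(1,-1)$.
Writing $\Theta_2-\Theta_1=(\varepsilon,\bar\varepsilon)$ in that frame and
using $Q\le0$, we get
\begin{equation}
\lambda\tilde\eta=-\frac\nu{4\pi}\,\varepsilon\bar\varepsilon.\label{prod}
\end{equation}

To use this for odd constants we must know the order of the factors. The linear
form $\lambda$ is proportional either to $\varepsilon$ or to $\bar\varepsilon$,
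according to the orientation of the invertible map
$\Theta_2-\Theta_1\mapsto\lambda$. Lower the relative velocity continuously to
zero. The two-body configuration stays regular \cite{bcv} and $Y$ varies
continuously, so that the orientation does not change. In the static case $Y$
is diagonal and $\kappa_i=0$, and (\ref{periods}) shows that $\lambda$ contains
only the first components of the $\Theta_j$. Thus $\lambda\propto\varepsilon$
and $\tilde\eta\propto\bar\varepsilon$ always, and (\ref{prod}) holds as
written for odd constants. For these $\varepsilon\bar\varepsilon$ is Lorentz
invariant, so it can be evaluated in any frame. The exact trajectory is
\begin{equation}
\frac C{1-\mu}\,(\xi_2-\xi_1-2\theta_2\theta_1)^{1-\mu}
=it-J+\frac{\sin\frac{m_1}4\,\sin\frac{m_2}4}{2\pi\sin\frac{\cal M}4}\;
\varepsilon\bar\varepsilon .\label{two}
\end{equation}
The supersymmetric distance moves as the ordinary distance does in gravity,
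once a constant fermionic part is subtracted from the total angular momentum.
In particular the scattering angle is that of gravity, in agreement with
ref.~\cite{val}.

As a check, in the static case $C=0$, and (\ref{two}) requires
$4\pi J=\nu\varepsilon\bar\varepsilon$. There
$\Omega_1=\nu(-i\varepsilon,i\bar\varepsilon)$, and composing the two
transformations (\ref{match}) directly shifts $T$ by
$\Gamma^T(\Omega_1,\Theta_1-\Theta_2)=-\nu\varepsilon\bar\varepsilon$. This is
indeed $-4\pi J$.

\section{Conclusion}

We have reduced the $N$-body problem of simple $(2+1)$-supergravity to that of
gravity, by quadratures and a finite number of algebraic steps. The reduction
rests on the regularity of the bosonic metric. This property fixes the bundle
$E$, and so removes every obstruction to solving for the gravitino. It also
makes the geodesic equations non-degenerate and gives the form $Q$ its sign.

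The cancellation of divergences proposed in ref.~\cite{val} does determine the
fermionic trajectories for any number of particles. When the conical behaviour
is imposed at the same point of superspace, the matching conditions hold
exactly and no spin is induced. With the boundary condition at infinity, no
free parameter remains. The non-linear terms of eq.~(\ref{tree}) first appear
for three bodies.

For $N\ge3$ the bosonic spinor $s$ remains a transcendental function, as it is
in gravity, and we have not addressed the continuation of the bosonic motion
through collisions. A natural next step is to extend to the variables
$(\xi_i,\theta_i)$ the Hamiltonian formulation of ref.~\cite{cms}.

\appendix
\section{Appendix - $N$-body solution in $(2+1)$-gravity}

Regular configurations can be constructed as in refs.~\cite{ms,cms}, from the
following theorem \cite{pic}. Given distinct points of the sphere and numbers
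$\alpha_k>0$ with $\sum_k(1-\alpha_k)>2$, there is a conformal metric of
curvature $-1$ with cone angles $2\pi\alpha_k$ at those points. Take
$\alpha=\mu_i$ at $\xi_i$, $\alpha=1-\mu$ at infinity, and $\alpha=2$ at $N-2$
further points $z_A$. The inequality becomes $\mu>\sum_i\mu_i$. Let $f$ be the
developing map of this metric into the unit disc, with $f(\infty)=0$, and let
$q=c\prod_A(z-z_A)/\prod_i(z-\xi_i)$. Up to an automorphism of the disc, $f$ is
at each cone point the power $\alpha$ of a local coordinate. Hence (\ref{sdef})
is a regular configuration for a suitable constant $c$. Monodromy groups of
this kind have been studied by Deroin and Tholozan \cite{dt}.

Consider now any regular configuration. The form $W$, evaluated on the local
frames defined by (\ref{classes}), equals $1$ at $\xi_i$ and $1/z$ at infinity.
Thus $\det E=\cO(-1)$. Regularity implies that $s$ is a section of $E$ without
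zeros, so that we have an exact sequence
\begin{equation}
0\longrightarrow\cO\xrightarrow{\ s\ }E\xrightarrow{\ W(s,\cdot)\ }\cO(-1)
\longrightarrow0 .
\end{equation}
It splits because $H^1(\cO(1))=0$, and this proves (\ref{split}). The second
summand has a section $r$ with $W(s,r)=1$ and a simple pole at infinity. By
subtracting $(c_1z+c_2)s$ we can make $r^1=O(z^{-1-\mu/2})$, and then (\ref{Y})
holds.

In practice $r$ is found by interpolation. Eq.~(\ref{sprime}) reads
\begin{equation}
q\,r=s'-\rho\,s,\qquad\rho=\sum_i\frac{p_i\kappa_i-\frac12\mu_i}{z-\xi_i}.
\end{equation}
In the generic case $q$ has $N-2$ simple zeros $z_A$. The function
$\rho-(\log s^1)'=-q\,r^1/s^1$ vanishes at each $z_A$ and is $O(z^{-3})$. These
$N$ linear conditions determine $\rho$, and hence the $\kappa_i$, since the
numerator of the difference of two solutions has $N-2$ zeros and degree at most
$N-3$.

The matrix $Y$ is the normalized solution of a non-resonant Fuchsian
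Riemann-Hilbert problem. We use the standard fact \cite{iso} that, if such a
solution exists, it also exists for nearby positions and monodromy data, and
that it depends analytically on them, together with the analytic factors in its
local expansions. The nearby configurations are regular too. Indeed $e^\sigma$,
divided by its singular powers, is a positive continuous function on the
sphere.

It remains to study the Jacobian of (\ref{eom}). For $\Theta_j=0$ and
$\theta=0$ we have $\partial X=\Gamma(s,s)$ and $\db X=-\Gamma(s^c,s^c)$. For
even spinors $\Gamma(u,u)\cdot\Gamma(v,v)=\frac12W(u,v)^2$. This identity and
its polarization show that $\partial X$ is null, that
$\partial X\cdot\db X=-\frac12e^{2\sigma}$, and that the unit normal to the
slice is
\begin{equation}
n=-2i\,e^{-\sigma}\,\Gamma(s,s^c).
\end{equation}
It has finite limits at the particles and at infinity. By contracting with $s$
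and $s^c$ one checks that $\partial(e^{-\sigma}s)=q\,e^{-2\sigma}s^c$, whence
\begin{equation}
\partial n=2i\,q\,e^{-2\sigma}\,\db X,\qquad
\partial\db n=2|q|^2e^{-2\sigma}\,n .
\end{equation}

Let $\delta$ be a first order variation of $y$ which leaves all $Z_i-V_iT_i$
unchanged. The monodromies do not vary, so that $\delta\,{\rm Im}\,\tau=0$ and
$\delta X$, taken at fixed $z$, is covariant. It is also harmonic, and
$\partial X\cdot\partial\,\delta X=0$ because $\partial X$ stays null. The
single valued function $\phi=n\cdot\delta X$ therefore obeys the Jacobi
equation of the slice,
\begin{equation}
\partial\db\phi=2|q|^2e^{-2\sigma}\phi .\label{jacobi}
\end{equation}
Near a particle
\begin{equation}
\delta X=-\delta\xi_i\,\partial X-\delta\bar\xi_i\,\db X+O(1),\label{near}
\end{equation}
so that $\phi$ is bounded there. At infinity
\begin{equation}
\partial X=\big(\tau/z+O(z^{-2}),\ z^{-\mu}+O(z^{-1-\mu}),\ O(z^{\mu-2})\big),
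\end{equation}
so that $\delta X=2\,\delta\tau\,\log|z|\,(1,0,0)+O(1)$.

Suppose that $\delta$ is in the kernel of ${\cal J}$. Then $\delta\tau=0$ and
$\phi$ is bounded. By (\ref{jacobi}),
\begin{equation}
\partial\db\,\phi^2=2|\partial\phi|^2+4|q|^2e^{-2\sigma}\phi^2\ge0 .
\end{equation}
A bounded subharmonic function on a sphere with finitely many punctures is
constant, so that $q\phi=0$. If $q$ vanished identically, $s$ would be
proportional to $(1,0)$ and all the particles would be at rest. Hence $\phi=0$,
and
\begin{equation}
\delta X=v\,\partial X+\bar v\,\db X,\qquad
v=-2e^{-2\sigma}\,\db X\cdot\delta X .
\end{equation}
The function $v$ is single valued, and $\db X\cdot\db\,\delta X=0$ shows that
it is analytic. By (\ref{near}), $v=-\delta\xi_i+O(|\zeta|^{\mu_i})$ at the
particles, while $v=O(|z|^\mu)$ at infinity. Since $\mu<1$, $v$ is a constant,
equal to $-\delta\xi_1=0$. All the $\delta\xi_i$ vanish, and then so does
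$\delta X_0$. This proves that ${\cal J}$ is invertible.

Finally take $\delta=\partial_t$ along a trajectory. Now $\phi$ is the lapse,
and $\phi=2\log|z|+O(1)$ at infinity. By (\ref{jacobi}) the function
$\max(-\phi,0)$ is subharmonic. It is bounded and vanishes near infinity, so it
is zero. Thus $\phi\ge0$, and the strong maximum principle gives $\phi>0$ away
from the particles.

\end{document}
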